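# UNIVERSAL PARAMETRIC CORRELATIONS AT THE SOFT EDGE FOR ARBITRARY DYSON INDEX

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the parametric two-point function of the level density at the soft edge for every Dyson index $\beta>0$. It is an integral, over particle–hole excitations, of a product of two equal-time form factors. For rational $\beta$ the integral is finite dimensional. For orthogonal and symplectic symmetry it is a triple integral whose integrand is given explicitly in terms of Airy functions.

&nbsp;

The levels of a complex quantum system move when an external parameter is varied, and random matrix theory predicts that the statistics of this motion is universal. In the bulk of the spectrum, Simons, Lee and Altshuler [1] obtained the parametric density correlator for the orthogonal, unitary and symplectic classes and related it to Dyson's Brownian motion [2]. Ha, and Lesage, Pasquier and Serban [3], went beyond these three values of $\beta$ by expanding in Jack polynomials. For rational $\beta$ the bulk correlator is an integral over finitely many quasiparticles and quasiholes.

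At the soft edge, Macêdo [4] calculated the correlator for $\beta=2$, where the levels are free fermions. His formula contains the extended Airy kernel, which later defined the Airy process [5]. Forrester, Nagao and Honner [6] treated orthogonal and symplectic initial conditions, but their dynamics is still the unitary one.

The edge limit of Dyson's dynamics is now known to exist for all $\beta>0$ [7–9] and is called the Airy$_\beta$ line ensemble. It is universal: it also governs general potentials and the Laguerre and Jacobi processes [9]. Gorin, Xu and Zhang [8] expressed the moments of its Laplace transform as principal values of infinite sums of integrals of Brownian functionals, and left open the extraction of compact correlation functions. A related expansion appears in ref. [10], and the Gaussian limit at large scales was derived in ref. [11]. We know of no analogue of Macêdo's formula for any finite $\beta\neq2$, not even for $\beta=1$ or $4$.

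The purpose of this work is to supply one. Equation (20) holds for every $\beta>0$ and expresses the two-time correlator through equal-time averages. For $\beta=2p/q$ it becomes a $(p+q)$-fold integral with the weight (23), and the averages are determined by the Airy-type equations (25). For $\beta=1$ and $4$ we solve these equations and obtain the closed formulas (32) and (33).

The bulk calculation uses translation invariance, which reduces the form factors to explicit products, and this symmetry is absent at the edge. Instead we identify each form factor with the average of a Jack polynomial of the resolvent. We take its edge limit far from the real axis and then continue analytically, using the positivity of the spectral expansion.

We put $\theta=\beta/2$ and consider the stationary solution of

$$
d\lambda_i=\theta^{-1/2}dB_i+\sum_{j\ne i}\frac{d\tau}{\lambda_i-\lambda_j}-\frac{\lambda_i}{2}\,d\tau,\qquad \lambda_1\ge\dots\ge\lambda_N, \tag{1a}
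$$

where the $B_i$ are independent Brownian motions. Its equilibrium density is proportional to

$$
\prod_{i<j}|\lambda_i-\lambda_j|^{2\theta}\,e^{-\theta\sum_i\lambda_i^2/2}. \tag{1b}
$$

The edge variables are

$$
a_i(t)=N^{1/6}\big(\lambda_i(\epsilon t)-2\sqrt N\big),\qquad \epsilon=N^{-1/3}, \tag{2}
$$

and $t$ is the variable $\delta\hat u^2$ of ref. [4]. Any finite number of the top curves converge jointly in law, locally uniformly in $t$, to continuous stationary curves [8,9]. We denote the limits by the same letters.

Our object is the correlator $S(x,y,t)$ of the limiting curves. It is defined by requiring that $\iint f_1(x)f_2(y)S\,dx\,dy$ be the covariance of $\sum_if_1(a_i(0))$ and $\sum_if_2(a_i(t))$. We approach it through the functions

$$
Y_N(x,t)=\frac1\epsilon+\sum_i\frac1{a_i(t)-x},\qquad
G_N(x,y,t)=\langle Y_N(x,0)Y_N(y,t)\rangle-\langle Y_N(x)\rangle\langle Y_N(y)\rangle, \tag{3}
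$$

with $x,y$ non-real. The time argument is dropped in equal-time averages. Positive constants $c,C$ may depend on $\theta$ but never on $N$.

We first need a tail bound for $Y_N$, which we obtain by the method of Bourgade, Mody and Pain [12]. Let $\Pi=Y_N^2+\epsilon xY_N-x$. Integration by parts in (1b) gives, for smooth symmetric $F$ that is bounded together with its derivatives,

$$
\Big\langle\big[\Pi+(\theta^{-1}-1)Y_N'\big]F\Big\rangle=\frac1\theta\Big\langle\sum_i\frac{\partial F/\partial a_i}{a_i-x}\Big\rangle . \tag{4}
$$

Fix $\delta>0$, let $|x|\ge1$ and $\delta\le\arg x\le\pi-\delta$, and take $N$ so large that $\epsilon|x|^{1/2}$ is small. As a quadratic polynomial in $Y_N$, $\Pi$ has one root $Y_N^0(x)$ that tends to $\sqrt x$. The other root is at distance at least $c|x|^{1/2}$ from the upper half-plane, in which $Y_N$ lies. With $\Delta=|Y_N-Y_N^0|$ we therefore have $|\Pi|\ge c\Delta(\Delta+|x|^{1/2})$.

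Take $F=\Pi^{k-1}\bar\Pi^k$ in (4), and use

$$
\sum_i|a_i-x|^{-2}=\frac{\operatorname{Im}Y_N}{\operatorname{Im}x},\qquad
\sum_i|a_i-x|^{-3}\le\frac{\operatorname{Im}Y_N}{(\operatorname{Im}x)^2}.
$$

In the $L^{2k}$ norm, Hölder's inequality gives $\|\Pi\|^2\le Cb\|\Pi\|+Ckb^2$, where $b=(\|\Delta\|+|x|^{1/2})/|x|$. Hence $\|\Pi\|\le C\sqrt k\,b$. Since also $\|\Pi\|\ge c\|\Delta\|(\|\Delta\|+|x|^{1/2})$, we find $\|\Delta\|\le C\sqrt k/|x|$ for all $k$. Thus, with $c$ depending on $\delta$,

$$
\Big\langle\exp\big(c|x|^2\,|Y_N(x)-Y_N^0(x)|^2\big)\Big\rangle\le2 . \tag{5}
$$

On a compact subset of the upper half-plane, $|Y_N(x)-Y_N(\mathrm i)|\le C\operatorname{Im}Y_N(\mathrm i)$. The supremum of $|Y_N|$ over such a set therefore has Gaussian tails, uniformly in $N$.

Equation (5) also controls the distant levels, because

$$
\sum_{|a_i|>K}\frac1{1+a_i^2}\le\frac{2\operatorname{Im}Y_N(\mathrm iK)}K,
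$$

and the right side has mean $O(K^{-1/2})$ for large $N$. The number of levels in $[-K,K]$ is at most $2K\operatorname{Im}Y_N(\mathrm iK)$. Convergence of the top curves therefore implies convergence of the differences $Y_N(x)-Y_N(\mathrm i\eta)$. Moreover, $Y_N(\mathrm i\eta)-Y_N^0(\mathrm i\eta)=O(1/\eta)$ in every $L^k$. It follows that $Y_N$ converges in law, locally uniformly and jointly at two times, to

$$
Y(x)=\lim_{\eta\to\infty}\Big\{\sqrt{\mathrm i\eta}+\sum_i\Big(\frac1{a_i-x}-\frac1{a_i-\mathrm i\eta}\Big)\Big\}. \tag{6}
$$

The limit in (6) exists in every $L^k$. By Fatou's lemma, $Y$ obeys (5) with $\sqrt x$ in place of $Y^0_N$. By uniform integrability, $G_N$ converges to the covariance $G(x,y,t)$ of $Y(x,0)$ and $Y(y,t)$.

We now expand $G_N$ in eigenfunctions of the dynamics. For a partition $\kappa$ of $n$, with column lengths $\kappa'_j$, define the following products over its boxes $(i,j)$:

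$$
\begin{aligned}
h_\kappa&=\prod\big(\kappa_i-j+\theta(\kappa'_j-i)+1\big),&
h'_\kappa&=\prod\big(\kappa_i-j+\theta(\kappa'_j-i)+\theta\big),\\
[z]_\kappa&=\prod\big(z+j-1-\theta(i-1)\big),&
\chi_\kappa&=\lim_{z\to0}[z]_\kappa/z .
\end{aligned}\tag{7}
$$

Let $P_\kappa$ be the monic Jack polynomial, $Q_\kappa=(h'_\kappa/h_\kappa)P_\kappa$, and let $p_k$ be the power sums. We use two standard facts [13]. The first is that $P_\kappa=[z]_\kappa/h'_\kappa$ when all $p_k$ equal $z/\theta$, so that $P_\kappa(1^N)=[\theta N]_\kappa/h'_\kappa$. The second is the Cauchy identity

$$
\sum_\kappa P_\kappa(X)Q_\kappa(X')=\exp\Big(\theta\sum_{k\ge1}\frac{p_k(X)p_k(X')}k\Big). \tag{8}
$$

Let $T_i=\partial_i+\theta\sum_{j\ne i}(\lambda_i-\lambda_j)^{-1}(1-s_{ij})$ be the Dunkl operators, where $s_{ij}$ exchanges two variables. The adjoint of $T_i/\theta$ with respect to (1b) is $\lambda_i-T_i/\theta$. The generalized Hermite polynomials $H_\kappa=P_\kappa(\lambda-T/\theta)1$, with $\kappa$ of at most $N$ rows, form an orthogonal basis of the symmetric $L^2$ functions. They are eigenfunctions of the generator of (1a) with eigenvalue $-n/2$, and they satisfy [14]

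$$
\langle H_\kappa^2\rangle=\theta^{-n}[\theta N]_\kappa\frac{h_\kappa}{h'_\kappa},\qquad
\langle H_\kappa F\rangle=\theta^{-n}\langle P_\kappa(T)F\rangle . \tag{9}
$$

For $D(w)=\prod_i(w-\lambda_i)$ we have the Capelli-type identity [15]

$$
P_\kappa(T)\,D(w)^{-z}=[z]_\kappa\,P_\kappa\Big(\frac1{w-\lambda}\Big)D(w)^{-z}. \tag{10}
$$

It is stated in ref. [15] for real variables. After division by $D^{-z}$ it is an identity between rational functions, so it holds for complex $w$. Differentiating at $z=0$, we obtain for non-empty $\kappa$

$$
\langle H_\kappa\ln D(w)\rangle=-\theta^{-n}\chi_\kappa\Big\langle P_\kappa\Big(\frac1{w-\lambda}\Big)\Big\rangle . \tag{11}
$$

Put $w=2\sqrt N+N^{-1/6}x$, so that $\partial_x\ln D=\epsilon^{-1}-Y_N(x)$, and define

$$
M_n(\kappa)=\frac{\theta n\,\chi_\kappa^2}{h_\kappa h'_\kappa},\qquad
R_N(x,\kappa)=\frac{\langle P_\kappa(g)\rangle}{P_\kappa(1^N)},\qquad
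g_i=\frac{\epsilon^{-2}}{x-a_i}. \tag{12}
$$

Equations (9) and (11) give the exact expansion

$$
G_N(x,y,t)=\frac1\theta\sum_{n\ge1}\frac{e^{-n\epsilon t/2}}n\sum_{|\kappa|=n}M_n(\kappa)\,\frac{[\theta N]_\kappa}{(\theta N)^n}\,\partial_xR_N(x,\kappa)\,\partial_yR_N(y,\kappa), \tag{13}
$$

where partitions with more than $N$ rows are omitted. Every term is non-negative when $y=\bar x$. The edge limit is carried by partitions with $E=n\epsilon$ of order one, for which $[\theta N]_\kappa/(\theta N)^n=1+O(n^2/N)$.

To take the limit of the weights we use the shifted Jack polynomials $P_\mu^*$ and the coefficients $\binom\kappa\mu=P^*_\mu(\kappa)/h_\mu$. These coefficients are non-negative and vanish unless $\mu\subset\kappa$ [16,17]. For $l\le n$ they satisfy

$$
\sum_{|\mu|=l}\binom\kappa\mu=\binom nl,\qquad
\sum_{|\kappa|=n}M_n(\kappa)\binom\kappa\mu=\binom nl M_l(\mu)\quad(|\mu|=l\ge1). \tag{14}
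$$

The second identity is the coherence relation [18] of the $z$-measures

$$
\frac{n!\,[z]_\kappa[z']_\kappa}{(zz'/\theta)_n\,h_\kappa h'_\kappa}
$$

in the limit $z,z'\to0$, in which they become $M_n$. In particular, $M_n$ is a probability distribution.

Let $\Omega$ be the Thoma simplex. Its points $\omega=(r;s)$ are pairs of non-increasing, non-negative sequences with $\sum r_i+\sum s_j\le1$, and it is compact in the product topology. Symmetric functions are evaluated on $\Omega$ by setting $p_1=1$ and $p_k=\sum r_i^k+(-\theta)^{k-1}\sum s_j^k$ for $k\ge2$.

We attach to $\kappa$ a point $\omega_\kappa\in\Omega$. The $nr_i$ are the row lengths of the part of $\kappa$ where $j-1>\theta(i-1)$, and the $ns_j$ are the column lengths of the remainder. Kerov, Okounkov and Olshanski (ref. [17], Lemma 5.3 and Theorem 7.1) proved that the $P_\mu$ span a dense subspace of $C(\Omega)$ and that

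$$
\big|n^{-|\mu|}P_\mu^*(\kappa)-P_\mu(\omega_\kappa)\big|\le C_\mu n^{-1/2}. \tag{15}
$$

By (14) and (15), the law of $\omega_\kappa$ under $M_n$ converges weakly to the unique probability measure $M$ on $\Omega$ with

$$
\int_\Omega P_\mu(\omega)\,M(d\omega)=\frac{\theta\chi_\mu^2}{(|\mu|-1)!\,h'_\mu},\qquad\mu\ne\emptyset . \tag{16}
$$

The main step is the limit of $R_N$. The mean of the $g_i$ is $m=1-\epsilon Y_N(x)$. Put $\tilde g_i=\epsilon^2(g_i-m)$, so that $p_1(\tilde g)=0$. The binomial formula of Okounkov and Olshanski [16], together with homogeneity, gives

$$
\frac{P_\kappa(g)}{P_\kappa(1^N)}=\sum_{\mu\subset\kappa}m^{\,n-|\mu|}\,\epsilon^{-2|\mu|}\,\frac{P^*_\mu(\kappa)\,Q_\mu(\tilde g)}{[\theta N]_\mu}. \tag{17}
$$

Fix $E_0>0$ and set $\Theta=\max(1,\theta)$ and $b=4\Theta E_0/\theta$. For the moment let $n\epsilon\le E_0$ and $|x-\mathrm i\eta|\le1$, where $\eta\ge4b+1$ will be chosen below.

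We have $|\tilde g_i|\le2/\operatorname{Im}x$ and $\sum_i|\tilde g_i|^2\le|Y_N|/\operatorname{Im}x$. Hence $b^k|p_k(\tilde g)|\le2^{2-k}b^2|Y_N|/\operatorname{Im}x$ for $k\ge2$. Apply (8) with $X=b\tilde g$ and $X'=\bar X$. All terms on its left side are then non-negative, so for $|\mu|=l$

$$
h_\mu|Q_\mu(\tilde g)|\le(h_\mu h'_\mu)^{1/2}\,b^{-l}\exp\big(\theta b^4|Y_N|^2/(\operatorname{Im}x)^2\big).
$$

The ordinary hook formula gives $h_\mu,h'_\mu\le\Theta^ll!$. For large $N$ we also have $[\theta N]_\mu\ge(\theta N/2)^l$ and $|m|^{n-l}\le e^{E_0|Y_N|}$. By the first identity in (14), the terms of (17) with $|\mu|=l$ have total modulus at most

$$
\Big(\frac{n\epsilon}{2E_0}\Big)^l\,\Gamma,\qquad
\Gamma=\exp\Big(E_0|Y_N|+\frac{\theta b^4|Y_N|^2}{(\operatorname{Im}x)^2}\Big). \tag{18}
$$

By (5) we can fix $\eta$ so large that $\langle\Gamma^2\rangle$ is bounded uniformly for large $N$. We may therefore take the limit of (17) term by term under the average.

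Suppose that $n\epsilon\to E$ and $\omega_\kappa\to\omega$. Then $m^{n-l}\to e^{-EY(x)}$ and, by (15), $\epsilon^lP_\mu^*(\kappa)\to E^lP_\mu(\omega)$. For $k\ge2$ the power sum $p_k(\tilde g)$ tends to $\sum_i(x-a_i)^{-k}$. To see this, expand $\tilde g_i^k=((x-a_i)^{-1}-\epsilon^2m)^k$ and use $\sum_i(x-a_i)^{-1}=m/\epsilon$. Summing the limiting series by (8), we obtain

$$
R_N(x,\kappa)\longrightarrow\Big\langle\exp\Big(-EY(x)+\sum_{k\ge2}\frac{E^kp_k(\omega)}{k\,\theta^{k-1}}\sum_i\frac1{(x-a_i)^k}\Big)\Big\rangle .
$$

The exponent can be summed in closed form. Introduce the positive measure of mass $E$

$$
\sigma_{E,\omega}=\theta\sum_i\mathbf 1_{[0,Er_i/\theta]}\,d\xi+\sum_j\mathbf 1_{[-Es_j,0]}\,d\xi+E\Big(1-\sum_ir_i-\sum_js_j\Big)\delta_0 . \tag{19a}
$$

Its moment of order $k-1$ is $E^kp_k(\omega)/(k\theta^{k-1})$. Since $Y(x-\xi)=Y(x)-\sum_{k\ge2}\xi^{k-1}\sum_i(x-a_i)^{-k}$ on its support, the limit of $R_N$ is

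$$
R(x;E,\omega)=\Big\langle\exp\Big(-\int Y(x-\xi)\,\sigma_{E,\omega}(d\xi)\Big)\Big\rangle . \tag{19b}
$$

If we write $Y=-\zeta'/\zeta$, this is an average of ratios of $\zeta$, which plays the role of the characteristic polynomial at the edge (compare ref. [19]). By the Gaussian tails of $Y$, Eq. (19b) defines a function holomorphic in all non-real $x$ and continuous in $(E,\omega)$. It equals $1+O(E)$ for small $E$, locally uniformly in $x$.

It remains to remove the restrictions on $x$ and $E$. Equation (18), with $|m^n-1|\le n\epsilon|Y_N|e^{E_0|Y_N|}$, gives $|R_N-1|\le Cn\epsilon$ on the disc $|x-\mathrm i\eta|\le1$. On a smaller disc, Cauchy's formula gives $|\partial_xR_N|\le Cn\epsilon$ and the convergence of the derivatives.

Let $G_N^{E_0}$ be the part of (13) with $n\epsilon\le E_0$. It is a Riemann sum for the measure $dE/E$, with a summand that is $O(E^2)$. For $x,y$ near $\pm\mathrm i\eta$ it therefore converges to

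$$
\frac1\theta\int_0^{E_0}\frac{dE}E\,e^{-tE/2}\int_\Omega M(d\omega)\,\partial_xR\,\partial_yR .
$$

On the other hand, positivity and the Schwarz inequality bound $|G_N^{E_0}|$ by $[G_N(x,\bar x,0)G_N(y,\bar y,0)]^{1/2}$. This is locally bounded for all non-real $x,y$, uniformly in $N$. By Vitali's theorem the convergence extends to all non-real $x,y$.

The remainder $G_N-G_N^{E_0}$ is at most $e^{-tE_0/2}$ times the same bound, so for $t>0$ we may let $E_0\to\infty$. Finally, $G$ is continuous at $t=0$: the curves are continuous, and by stationarity $Y$ is approximated in $L^2$ by finitely many of them uniformly in $t$. Monotone convergence at $y=\bar x$, followed by the Schwarz inequality, then covers $t=0$.

We have proved that for every $\beta>0$, $t\ge0$ and non-real $x,y$,

$$
G(x,y,t)=\frac2\beta\int_0^\infty\frac{dE}E\,e^{-tE/2}\int_\Omega M(d\omega)\;\partial_xR(x;E,\omega)\;\partial_yR(y;E,\omega), \tag{20a}
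$$

the integral being absolutely convergent.

To reach the real axis, let $f$ be continuous with compact support. As $\eta\downarrow0$, the integral $\pi^{-1}\int f(x)\operatorname{Im}Y(x+\mathrm i\eta)\,dx$ tends to $\sum_if(a_i)$. It does so in $L^2$, being dominated by $C\operatorname{Im}Y(\mathrm i)$. Equation (20a) at $t=0$ then shows that $\pi^{-1}\int f(x)\operatorname{Im}\partial_xR(x+\mathrm i\eta)\,dx$ converges in $L^2(E^{-1}dE\,M)$. Denoting the limit by $\int f\mathcal A\,dx$, we obtain, after integration against test functions,

$$
S(x,y,t)=\frac2\beta\int_0^\infty\frac{dE}E\,e^{-tE/2}\int_\Omega M(d\omega)\,\mathcal A(x)\,\mathcal A(y),\qquad
\mathcal A(x)=\frac1\pi\operatorname{Im}\partial_xR(x+\mathrm i0;E,\omega). \tag{20b}
$$

Equation (20) is our main result. It contains no parameter other than $\beta$, and it gives the two-point function for every model whose edge limit is the Airy$_\beta$ line ensemble. As a consistency check, replacing $Y(x)$ by $\sqrt x$ and $\sigma_{E,\omega}$ by $E\delta_0$ turns (20a) into $-(2/\beta)\,\partial_x\partial_y\ln(t/2+\sqrt x+\sqrt y)$. This is the large-scale covariance found in ref. [11].

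We now specialize to $\theta=p/q$, with $p$ and $q$ coprime. Then $\chi_\kappa$ vanishes if $\kappa$ contains the box $(q+1,p+1)$. This is the mechanism behind the bulk formulas of ref. [3], and the weight we shall find has the same structure as theirs. We include its derivation because no mass must be lost at the boundary of the simplex.

Given $\kappa$ with $\chi_\kappa\ne0$, take the least $k\ge0$ such that $\kappa$ contains the rectangle, possibly empty, with $q'=q-k$ rows and $p'=p-k$ columns. Then $\kappa$ consists of this rectangle, $q'$ rows of lengths $\alpha_i\ge0$ to its right, and $p'$ columns of lengths $\gamma_j\ge0$ below it. Write the products (7) over these rows and columns as gamma functions. With $d=\theta q'-p'$, Stirling's formula gives

$$
\frac{\chi_\kappa^2}{h_\kappa h'_\kappa}\asymp
\frac{\prod_{i<i'}(1+\alpha_i-\alpha_{i'})^{2\theta}\,\prod_{j<j'}(1+\gamma_j-\gamma_{j'})^{2/\theta}}{\prod_{i,j}(1+\alpha_i+\theta\gamma_j)^2}
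\prod_i(1+\alpha_i)^{\theta-1-2d}\prod_j(1+\gamma_j)^{(1+2d)/\theta-1}. \tag{21}
$$

The ratio of the two sides is bounded above and below. It tends to a constant when all the lengths and their differences become large.

Order the numbers $1+\alpha_i$ and $1+\gamma_j$ as $X_1\ge\dots\ge X_L$, where $L=p'+q'$, and put $X_{L+1}=1$. Let $d_k$ be $\theta$ times the number of rows among the first $k$, minus the number of columns among them, with $d_0=0$. Bound each difference in (21) by its larger member. The exponent of $X_k$ is then $(d_{k-1}^2-d_k^2)/\theta-1$. Since $X_1\asymp n$,

$$
M_n(\kappa)\le C\prod_{k=2}^L\frac1{X_k}\ \prod_{k=1}^L\Big(\frac{X_{k+1}}{X_k}\Big)^{d_k^2/\theta}. \tag{22}
$$

By coprimality, $d_k^2/\theta\ge1/(pq)$ unless $k=p+q$. For each ordering, $X_1$ is determined by $n$ and the other lengths. The partitions with $L<p+q$ therefore have total mass $O(n^{-1/(pq)}\ln^Ln)$. Those with $L=p+q$ and $X_L\le\delta n$ have mass $O(\delta^{1/(2pq)})$.

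On the remaining partitions $d=0$ and $M_n\le C_\delta n^{1-L}$, so dominated convergence applies to (21). In the variables $u_i=Er_i/\theta$ and $v_j=Es_j$, the result is

$$
\frac{dE}E\,M(d\omega)=\frac1Z\,
\frac{\prod_{i<i'}|u_i-u_{i'}|^{2\theta}\prod_{j<j'}|v_j-v_{j'}|^{2/\theta}}{\prod_{i,j}(u_i+v_j)^2}
\prod_{i=1}^qu_i^{\theta-1}du_i\prod_{j=1}^pv_j^{1/\theta-1}dv_j , \tag{23}
$$

where $E=\theta\sum u_i+\sum v_j$ and each variable runs over $(0,\infty)$. The density is scale invariant and $M$ has mass one. Hence $Z$ is the integral of the density with any one variable held equal to $1$.

The form factor is now a function of $L=p+q$ variables. Assign the charge $e_k=1$ to $p$ of them and $e_k=-\theta$ to the other $q$. For $z_k$ in the upper half-plane, put

$$
U(z_1,\dots,z_L)=\Big\langle\exp\Big(-\sum_ke_k\int^{z_k}Y(z)\,dz\Big)\Big\rangle . \tag{24}
$$

The common lower limit is immaterial because $\sum e_k=0$. By (19),

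$$
R=U(x+v_1,\dots,x+v_p,\,x-u_1,\dots,x-u_q).
$$

Use (4) with $x=z_k$ and $F=\prod_{i,l}(z_l-a_i)^{e_l}$. The coefficient of $Y_N'(z_k)$ becomes $\theta^{-1}-1-e_k/\theta$, which equals $-1/e_k$ for both charges. Letting $N\to\infty$ and writing $\nabla_k=e_k^{-1}\partial/\partial z_k$, we get

$$
\nabla_k^2U+\frac1\theta\sum_{l\ne k}e_l\,\frac{\nabla_kU-\nabla_lU}{z_k-z_l}=z_kU,\qquad k=1,\dots,L . \tag{25}
$$

These equations were found, and their solutions classified, by Bourgade and Huang [20]. A finite-$N$ version is due to Desrosiers and Liu [21]. We need only the following uniqueness statement, for which we give a short proof.

Fix distinct points $z_k^0$ with $0<\arg z_k^0<\pi/3$ when $e_k=1$ and $\arg z_k^0=2\pi/3$ when $e_k=-\theta$. Every term of $\Lambda=\sum_ke_k(z_k^0)^{3/2}$ then has positive real part. For $I\subset\{1,\dots,L\}$ write $U_I=\prod_{k\in I}\nabla_kU$. We claim that $U$ is the only holomorphic solution of (25) that equals $1$ when all its arguments coincide and satisfies, for some $C$,

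$$
U_I(\varrho z^0)=O\Big(\varrho^C\exp\big(-\tfrac23\varrho^{3/2}\operatorname{Re}\Lambda\big)\Big),\qquad\varrho\to\infty,\quad\text{for all }I. \tag{26}
$$

To see that $U$ satisfies (26), take the paths in (24) inside a fixed sector, at distance of order $\varrho$ from the origin and with length $O(\varrho)$. By (5) and Jensen's inequality, $\int|Y-\sqrt z|\,|dz|$ has Gaussian tails uniformly in $\varrho$. This gives the bound.

For uniqueness, give $z_k$ weight $1$ and $\nabla_k$ weight $1/2$. By induction on the order, (25) expresses every derivative of $U$ through the $U_I$, with rational coefficients that are singular only at $z_k=z_l$. Each reduction replaces $\nabla_k^2$ by $z_k$, up to terms whose weight is lower by at least $3/2$. In particular, a solution vanishes identically if all its $U_I$ vanish at one point with distinct coordinates.

The vector $\mathbf V$ with components $\varrho^{-|I|/2}U_I(\varrho z^0)$ therefore obeys

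$$
\frac{d\mathbf V}{d\varrho}=\big(\varrho^{1/2}\mathbf A+O(1/\varrho)\big)\mathbf V .
$$

Here $\mathbf A$ is a tensor sum of $2\times2$ matrices, and is diagonalizable with eigenvalues $\sum_k\pm e_k(z_k^0)^{3/2}$. The eigenvalue $-\Lambda$ is simple, and all the others have real part at least $-\operatorname{Re}\Lambda+2c$.

In an eigenbasis, split $\mathbf V$ into its component $V_0$ for $-\Lambda$ and the rest $V_\perp$. For large $\varrho$ the cone $|V_0|\le|V_\perp|$ is forward invariant. Inside it, the growth rate with respect to $\frac23\varrho^{3/2}$ is at least $-\operatorname{Re}\Lambda+c$, which violates (26). Two independent solutions obeying (26) would have a non-zero combination with $V_0=0$ at a given large $\varrho$, and this is impossible. The claim follows.

The unitary result is now recovered directly. Let

$$
W(z)=\operatorname{Bi}(z)-\mathrm i\operatorname{Ai}(z)=2e^{-\mathrm i\pi/6}\operatorname{Ai}(e^{-2\pi\mathrm i/3}z).
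$$

For $p=q=1$ the solution of (25) and (26) is the known ratio average [22]

$$
U(z,w)=\pi\big[\operatorname{Ai}(z)W'(w)-\operatorname{Ai}'(z)W(w)\big].
$$

It gives $\mathcal A=(u+v)\operatorname{Ai}(x+v)\operatorname{Ai}(x-u)$. The weight (23) is $du\,dv/(u+v)^2$, and (20b) becomes

$$
S=\int_0^\infty\!\!\int_0^\infty du\,dv\;e^{-t(u+v)/2}\operatorname{Ai}(x-u)\operatorname{Ai}(y-u)\operatorname{Ai}(x+v)\operatorname{Ai}(y+v), \tag{27}
$$

which is Eq. (8b) of ref. [4].

The most important application is to $\beta=4$ and $\beta=1$. In both cases there are two variables $z_1,z_2$ of equal charge and a third variable $w$. For $\beta=4$ we set $z_j=x+v_j$ and $w=x-u$. For $\beta=1$ we rescale, setting $z_j=2^{-2/3}(x-u_j)$ and $w=2^{-2/3}(x+v)$. With $\partial_j=\partial/\partial z_j$ and $\partial_0=\frac12\partial/\partial w$, Eq. (25) takes the same form in the two cases:

$$
(\partial_1^2-z_1)U+\frac{(\partial_1-\partial_2)U}{2(z_1-z_2)}-\frac{(\partial_1+\partial_0)U}{z_1-w}=0,\qquad
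(\partial_0^2-w)U+\sum_{j=1,2}\frac{(\partial_j+\partial_0)U}{2(z_j-w)}=0, \tag{28}
$$

together with the first equation with $1$ and $2$ exchanged.

Let $\varphi''(z)=z\varphi(z)$ and $\partial_0^2\psi=w\psi$. Define, along a ray on which $\varphi$ decays,

$$
\Phi=\int_0^\infty\xi^{-1/2}\varphi(z_1+\xi)\varphi(z_2+\xi)\,d\xi,\qquad
J=\int_0^\infty\xi^{1/2}\varphi(z_1+\xi)\varphi(z_2+\xi)\,d\xi . \tag{29}
$$

Subscripts on $\Phi$ and $J$ will denote derivatives in $z_1,z_2$. The Airy equation and integration by parts give

$$
\Phi_{jj}=z_j\Phi+J,\qquad\Phi_1-\Phi_2=-2(z_1-z_2)J,\qquad J_1+J_2=-\tfrac12\Phi .
$$

Consider the entire function

$$
V=(w\Phi+\Phi_{12}+J)\,\psi-(\Phi_1+\Phi_2)\,\partial_0\psi . \tag{30}
$$

Differentiating and using the three relations, we find

$$
\begin{aligned}
(\partial_1+\partial_0)V&=(z_1-w)\,(\Phi_2\psi-\Phi\,\partial_0\psi),\\
(\partial_0^2-w)V&=-\tfrac12(\Phi_1+\Phi_2)\psi+\Phi\,\partial_0\psi,\\
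(\partial_1^2-z_1)V&=\big[(w-z_1)J+\Phi_2-\tfrac12\Phi_1\big]\psi-\tfrac12\Phi\,\partial_0\psi,\\
(\partial_1-\partial_2)V&=(z_1-z_2)\big\{[\Phi_2+2(z_2-w)J]\psi-\Phi\,\partial_0\psi\big\},
\end{aligned}\tag{31}
$$

and the same identities with $1$ and $2$ exchanged. Substitution shows that $V$ solves (28). The first line of (31) also shows that $V$ is constant on the diagonal $z_1=z_2=w=z$.

For $\beta=4$ choose $\varphi=\operatorname{Ai}$, $\psi=W(2^{2/3}w)$ and the positive real ray. For $\beta=1$ choose $\varphi=W$, $\psi=\operatorname{Ai}(2^{2/3}w)$ and the ray $\arg\xi=2\pi/3$. The standard asymptotics of the Airy function give (26) in both cases, so $U$ is a multiple of $V$.

To find the multiple, let $z\to\infty$ on the diagonal, in the direction of the chosen ray. Then $V\sim4z\Phi\psi$. Laplace's method gives $\Phi\sim\varphi(z)^2(\pi/2)^{1/2}z^{-1/4}$ for $\beta=4$, and $\mathrm i$ times this expression for $\beta=1$. Thus

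$$
U=2^{2/3}\pi V\quad(\beta=4),\qquad U=-2^{-1/3}\mathrm i\pi V\quad(\beta=1).
$$

In both cases the constant in (23) is

$$
Z=\int_0^\infty\!\!\int_0^\infty\frac{|v_1-v_2|\,dv_1dv_2}{\sqrt{v_1v_2}\,(1+v_1)^2(1+v_2)^2}
=4\int_0^{\pi/2}\!\!\int_0^{\pi/2}|\sin^2\phi_1-\sin^2\phi_2|\,d\phi_1d\phi_2=4 .
$$

Rename the two like variables $v_1,v_2$ and the third $v_0$. For $\beta=1$ and $\beta=4$, Eq. (20b) then reads

$$
S(x,y,t)=\frac1{2\beta}\int_{(0,\infty)^3}\frac{v_0\,|v_1-v_2|\;dv_0\,dv_1\,dv_2}{\sqrt{v_1v_2}\,(v_0+v_1)^2(v_0+v_2)^2}\;e^{-tE/2}\,\mathcal A(x)\,\mathcal A(y). \tag{32}
$$

The form factors follow from the first line of (31). For symplectic symmetry, $E=2v_0+v_1+v_2$ and

$$
\begin{aligned}
\mathcal A(x)={}&2^{1/3}E\,\Phi\,\operatorname{Ai}'\!\big(2^{2/3}(x-v_0)\big)\\
&-2^{2/3}\big[(v_0+v_1)\Phi_2+(v_0+v_2)\Phi_1\big]\operatorname{Ai}\!\big(2^{2/3}(x-v_0)\big),
\end{aligned}\tag{33a}
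$$

where $\Phi$ is the integral (29) with $\varphi=\operatorname{Ai}$ and $z_j=x+v_j$. For orthogonal symmetry, $E=v_0+(v_1+v_2)/2$ and

$$
\mathcal A(x)=2^{-5/3}\operatorname{Re}\big[(v_0+v_1)\Phi_2+(v_0+v_2)\Phi_1\big]\operatorname{Ai}(x+v_0)-\tfrac12E\,\operatorname{Re}\Phi\;\operatorname{Ai}'(x+v_0), \tag{33b}
$$

where $\Phi$ is the integral (29) with $\varphi=W$, $\arg\xi=2\pi/3$ and $z_j=2^{-2/3}(x-v_j)$.

On these contours the Airy asymptotics show that $\Phi$, $\Phi_1$ and $\Phi_2$ grow at most polynomially in $E$. Hence $|\mathcal A|\le CE(1+E)^C$, locally uniformly in $x$. For $t>0$ the integral (32) therefore converges absolutely, and $S$ is a continuous function.

These expressions can be tested against the mean level density $\rho$, since (19b) implies $\mathcal A/E\to-\rho'(x)$ as $E\to0$. On the diagonal, $\Phi(z,z)$ satisfies $\Phi'''=4z\Phi'$. For $\beta=1$ its asymptotics then give $\operatorname{Re}\Phi=\int_{-\infty}^x\operatorname{Ai}$. Equation (33b) yields

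$$
-\rho'(x)=\tfrac12\Big[\operatorname{Ai}(x)^2-\operatorname{Ai}'(x)\int_{-\infty}^x\operatorname{Ai}\Big],
$$

in agreement with the known edge density of the orthogonal ensemble [23].

To summarize, we have expressed the parametric two-point function at the soft edge through equal-time averages for every $\beta>0$. For irrational $\beta$ we have not evaluated these averages further, and the measure on excitations is specified by its moments (16). For rational $\beta$ the measure is explicit, and the averages are the unique solution of (25) and (26). For the orthogonal and symplectic ensembles everything is explicit, so the soft-edge correlator is now known in closed form in all three symmetry classes.

&nbsp;
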